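\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}_b}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The critical H\"older exponent for the pathwise It\^o isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ananova and Cont proved a pathwise It\^o isometry for regular non-anticipative functionals of a $\nu$-H\"older path with finite quadratic variation, for $\nu>(\sqrt3-1)/2$. We show that, for their class of functionals, the formula holds for all such paths if and only if $\nu\ge 3-\sqrt7$. We also determine how the critical exponent depends on the functional. It is $2/5$ if no horizontal regularity is required of the vertical derivative, and it is the root of $(1-\nu)^n=2\nu$ if the first $n$ vertical derivatives are Lipschitz. These results extend to $p$-th variation. Along partitions of hitting times no H\"older condition is needed.
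\end{abstract}

\tableofcontents
\newpage

F\"ollmer \cite{follmer} showed that It\^o's formula holds for every continuous path $\omega$ which has a quadratic variation $[\omega]_\pi$ along a sequence of partitions $\pi$. Cont and Fourni\'e \cite{CF} extended his formula to non-anticipative functionals $F$, using the vertical derivative $\nabla F$ of Dupire \cite{dupire}, and thereby defined the integral $\int\nabla F\,d^\pi\omega$. For this integral Ananova and Cont \cite[Theorem 2.1]{AC17} proved an isometry formula, which in dimension one reads
\begin{equation}\label{eq.intro}
[F(\cdot,\omega)]_\pi(t)=\Big[\int_0^\cdot\nabla F\,d^\pi\omega\Big]_\pi(t)=\int_0^t|\nabla F(u,\omega)|^2\,d[\omega]_\pi(u).
\end{equation}
Unlike the change of variable formula, their theorem requires $\omega$ to be $\nu$-H\"older, with $\nu>(\sqrt3-1)/2\approx0.366$. This condition comes from a bound of order $|t-s|^{\nu+\nu^2}$ on the Taylor remainder of $F$ along $\omega$.

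Cont and Perkowski \cite{CP} used the same bound to obtain an isometry for $p$-th variation when $\nu+\nu^2>1/p$, and Cont and Jin \cite{CJ} treated $\phi$-variation. Ananova \cite{An} gave a version of the bound in variation norms. Better remainder estimates are known for smoother functionals. When $F,\dots,\nabla^nF$ are Lipschitz, Ananova and Cont \cite[Proposition 3.2]{AC26} obtain the exponent $\nu(n+\nu)/(n(1-\nu)+\nu)$. Gao and Li \cite{GL} obtain the exponent $2\nu$ for $1/3<\nu\le1/2$ when $F$, $\nabla F$, $\nabla^2F$ and the horizontal derivatives of $F$ and $\nabla F$ are Lipschitz. Neither estimate gives \eqref{eq.intro} for $\nu\le 1/3$. Bielert \cite{Bi} has expansions for arbitrarily small $\nu$, given sufficiently many vertical and mixed derivatives. We are not aware of an optimality result in any of these settings.

Our main result is that, under the assumptions on $F$ made in \cite{AC17}, the isometry formula holds for all $\nu$-H\"older paths with finite quadratic variation if and only if
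\[
\nu\ \ge\ 3-\sqrt7\approx0.354 .
\]
Sufficiency is contained in Theorem \ref{thm.main} and necessity in Theorem \ref{thm.sharp}. These theorems also give the critical exponent under weaker and under stronger assumptions on $F\in\Cb^{1,2}$:
\begin{center}
\begin{tabular}{lll}
Assumptions & Critical exponent & At this exponent\\ \hline
$F$ Lipschitz & $2/5$ & not settled here\\
$F$ Lipschitz, $\nabla F\in\Cb^{1,1}$ (as in \cite{AC17}) & $3-\sqrt7$ & \eqref{eq.intro} holds\\
$F\in\Cb^{1,n+1}$, $F,\dots,\nabla^nF$ $d_\infty$-Lipschitz & root of $(1-\nu)^n=2\nu$ & \eqref{eq.intro} holds
\end{tabular}
\end{center}
The last line gives $1/3$ for $n=1$ and $2-\sqrt3\approx0.268$ for $n=2$. The first line shows that the assumption $\nabla F\in\Cb^{1,1}$ is superfluous for paths of Brownian regularity. The Lipschitz assumption on $F$ cannot be dropped for any $\nu<1$. In the positive results, $\nu$-H\"older continuity may be replaced by finite $1/\nu$-variation. It follows that no H\"older condition is needed along partitions of hitting times, and that any positive exponent suffices along dyadic partitions (Corollary \ref{cor.partitions}).

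The positive results start from the method of \cite{AC17}: approximate $\omega$ by a path of finite variation and optimize the scale. We use step paths as in \cite{AC26}. We also use the telescoping argument of Young integration and sewing \cite{young,gubinelli}; a Young estimate along the approximation appears in \cite{GL}. The additional point is that each derivative of $F$ has its own time scale. Below that scale we estimate it along the approximation, and above it along $\omega$. The counterexamples are built on the same scales.

\medskip
{\bf Outline} Section \ref{sec.setting} sets out the notation and the classes of functionals. Section \ref{sec.isometry} proves the isometry formula (Theorem \ref{thm.main}) from an optimal remainder estimate (Proposition \ref{prop.remainder}) and applies it to special partitions. Section \ref{sec.sharp} constructs the counterexamples (Theorem \ref{thm.sharp}).

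\section{Non-anticipative functionals and pathwise integration}\label{sec.setting}

We use the framework of \cite{CF,AC17}. For a c\`adl\`ag path $x:[0,T]\to\R^d$ write $x_t=x(t\wedge\cdot)$ and $\delta x_{s,t}=x(t)-x(s)$, and let $\|\cdot\|$ be the supremum norm. A \emph{non-anticipative functional} is a map $F(t,x)=F(t,x_t)$ which is measurable for the distance
\[
d_\infty((t,x),(t',x'))=|t-t'|+\|x_t-x'_{t'}\|.
\]
It is \emph{left-continuous} if $F(t',x')\to F(t,x)$ whenever $(t',x')\to(t,x)$ with $t'<t$. It is \emph{Lipschitz} if $|F(t,x)-F(t,x')|\le K\|x_t-x'_t\|$ for all $t,x,x'$.

The horizontal derivative $\cD F(t,x)$ is the right derivative of $u\mapsto F(u,x_t)$ at $u=t$. The vertical derivative $\nabla^jF(t,x)$ is the $j$-th derivative of $e\mapsto F(t,x_t+e\one_{[t,T]})$ at $e=0$; it is a symmetric tensor. We write $F\in\Cb^{1,k}$ if $\cD F(t,\cdot)$ is continuous for each $t$, the functionals $F,\nabla F,\dots,\nabla^kF$ are left-continuous, and $\cD F,\nabla F,\dots,\nabla^kF$ are bounded on bounded sets of paths.

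\begin{definition}[Classes of functionals]\
\begin{itemize}
\item $\cL$ is the set of Lipschitz functionals in $\Cb^{1,2}$.
\item $\cR$ is the set of $F\in\cL$ with $\nabla F\in\Cb^{1,1}$. This is the class of \cite[Theorem 2.1]{AC17}.
\item For $n\ge1$, $\cS^n\subset\cL$ is the set of $F\in\Cb^{1,n+1}$ such that $F,\nabla F,\dots,\nabla^nF$ are Lipschitz for $d_\infty$.
\end{itemize}
\end{definition}

If $F\in\Cb^{1,1}$, then $u\mapsto F(u,x_t)$ is continuous on $[t,T]$ with bounded right derivative. It is therefore the integral of this derivative, and $F$ is \emph{horizontally Lipschitz} on bounded sets of paths: $|F(u,x_t)-F(t,x_t)|\le K(u-t)$. For $F\in\cR$ the same applies to $\nabla F$. The next lemma is a form of Landau's interpolation inequality.

\begin{lemma}\label{lem.landau}
Let $F\in\cL$. On each bounded set of paths, $|\nabla F(t,x)-\nabla F(t,x')|\le K\|x_t-x'_t\|^{1/2}$.
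\end{lemma}
\begin{proof}
Let $\eps=\|x_t-x'_t\|$ and $f(e)=F(t,x_t+e\one_{[t,T]})-F(t,x'_t+e\one_{[t,T]})$. For $|e|\le\sqrt\eps$ we have $|f(e)|\le C\eps$ and $|D^2f(e)|\le C$. Taylor's formula gives $\sqrt\eps\,|Df(0)|\le C\eps$.
\end{proof}

Let $\pi=(\pi^m)_{m\ge1}$ be a sequence of partitions of $[0,T]$, not necessarily nested. A real continuous path $\omega$ has \emph{$p$-th variation along $\pi$} if
\[
[\omega]^p_\pi(t)=\lim_{m\to\infty}\sum_{[u,u']\in\pi^m,\ u'\le t}|\delta\omega_{u,u'}|^p
\]
exists, is finite and is continuous in $t$. For $p=2$ we write $[\omega]_\pi$. A continuous $\R^d$-valued path belongs to $Q_\pi$ if all $\omega^i$ and $\omega^i+\omega^j$ have quadratic variation along $\pi$; the matrix $[\omega]_\pi$ is then defined by polarization.

Let $\omega\in Q_\pi$ and $F\in\Cb^{1,2}$. If the mesh $|\pi^m|$ tends to $0$, the change of variable formula of \cite{CF} states that the F\"ollmer integral exists and that
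\begin{equation}\label{eq.ito}
\begin{gathered}
\int_0^t\nabla F\,d^\pi\omega=F(t,\omega)-F(0,\omega)-A(t),\\
A(t)=\int_0^t\cD F(u,\omega)\,du+\frac12\int_0^t\langle\nabla^2F(u,\omega),d[\omega]_\pi(u)\rangle ,
\end{gathered}
\end{equation}
where $\langle B,B'\rangle=\operatorname{tr}(BB')$. If the mesh does not tend to $0$, we take \eqref{eq.ito} as the definition of the integral.

By \emph{finite $q$-variation} we mean the usual notion: $\|\omega\|_{q,[s,t]}^q$ is the supremum of $\sum|\delta\omega_{u,u'}|^q$ over all partitions of $[s,t]$. A $\nu$-H\"older path has finite $1/\nu$-variation. If $\omega$ is continuous with finite $q$-variation, $q=1/\nu$, then $v(t)=t+\|\omega\|^q_{q,[0,t]}$ is continuous and strictly increasing. We call $h=v(t)-v(s)$ the \emph{size} of $[s,t]$. It satisfies
\[
t-s\le h,\qquad |\delta\omega_{s,t}|\le h^\nu .
\]
Divide $[s,t]$ into intervals $[u_i,u_{i+1}]$ of equal size $\tau$. The corresponding \emph{step approximation} $\lambda$ equals $\omega(u_i)$ on $[u_i,u_{i+1})$ and equals $\omega$ outside $[s,t)$. Thus $\|\lambda-\omega\|\le\tau^\nu$.

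\section{Isometry property down to the critical exponent}\label{sec.isometry}

\subsection{The isometry formula}

We keep the conditions on the partitions used in \cite{AC17}. For $F\in\cL$ and continuous $\omega$ the path $F(\cdot,\omega)$ is continuous, so they hold whenever $|\pi^m|\to0$.

\begin{hyp}[Vanishing oscillation]\label{ass.osc}
As $m\to\infty$,
\[
\max_{[s,t]\in\pi^m}\ \sup_{u\in[s,t]}|\delta\omega_{s,u}|\to0
\qquad\text{and}\qquad
\max_{[s,t]\in\pi^m}|F(t,\omega)-F(s,\omega)|\to0 .
\]
\end{hyp}

For a real number $p\ge2$ put
\[
\nu_p(\cR)=p+1-\sqrt{(p+1)^2-2},\qquad \nu_p(\cL)=\frac2{2p+1},
\]
and let $\nu_p(\cS^n)$ be the root in $(0,1)$ of $(1-\nu)^n=p\nu$. In particular $\nu_2(\cR)=3-\sqrt7$.

\begin{theorem}[Isometry formula]\label{thm.main}
Let $p\ge2$ and $0<\nu\le1$. Let $\omega$ be a continuous path with finite $1/\nu$-variation, for instance a $\nu$-H\"older path. Suppose that one of the following holds:
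\begin{enumerate}
\item[(i)] $F\in\cR$ and $\nu\ge\nu_p(\cR)$;
\item[(ii)] $F\in\cS^n$ and $\nu\ge\nu_p(\cS^n)$;
\item[(iii)] $F\in\cL$ and $\nu>\nu_p(\cL)$.
\end{enumerate}
Let $\pi$ satisfy Assumption \ref{ass.osc} and write $G(u)=\nabla F(u,\omega)$. If $p=2$ and $\omega\in Q_\pi$, then for all $t\in[0,T]$
\begin{equation}\label{eq.iso}
[F(\cdot,\omega)]_\pi(t)=\Big[\int_0^\cdot\nabla F\,d^\pi\omega\Big]_\pi(t)=\int_0^t\langle G(u)\,{}^tG(u),d[\omega]_\pi(u)\rangle .
\end{equation}
If $d=1$ and $\omega$ has $p$-th variation along $\pi$, then $[F(\cdot,\omega)]^p_\pi(t)=\int_0^t|G|^p\,d[\omega]^p_\pi$.
\end{theorem}

The proof consists in showing that the remainder
\[
R_{s,t}=F(t,\omega)-F(s,\omega)-G(s)\cdot\delta\omega_{s,t}
\]
has vanishing $p$-th variation along $\pi$. We first establish the estimates needed for this.

\subsection{An optimal remainder estimate}

We treat $\cR$ and $\cS^n$ together. For $\cR$ take $n=1$ and $\alpha=1/2$; for $\cS^n$ take $\alpha=1$. By Section \ref{sec.setting}, in both cases there is a constant $K$ such that, on the set $\{\|x\|\le\|\omega\|+1\}$,
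\begin{equation}\label{eq.H}
\begin{aligned}
&|\nabla^jF(u',x_u)-\nabla^jF(u,x_u)|\le K(u'-u) &&(0\le j\le n,\ u\le u'),\\
&|\nabla^jF(u,x)-\nabla^jF(u,x')|\le K\|x_u-x'_u\| &&(0\le j<n),\\
&|\nabla^nF(u,x)-\nabla^nF(u,x')|\le K\|x_u-x'_u\|^\alpha .
\end{aligned}
\end{equation}
For $0\le j\le n$ define the Taylor remainder of order $j$ of $\nabla^{n-j}F$ by
\[
R^j_{s,t}(x)=\nabla^{n-j}F(t,x)-\sum_{l=0}^j\frac1{l!}\nabla^{n-j+l}F(s,x)\,[\delta x_{s,t}^{\otimes l}].
\]
If $\mathcal P_s(y)=\sum_{l\le n}\frac1{l!}\nabla^lF(s,x)[(y-x(s))^{\otimes l}]$, then $R^j_{s,t}=D^{n-j}(\mathcal P_t-\mathcal P_s)(x(t))$. Expanding the polynomial $D^{n-j}(\mathcal P_u-\mathcal P_s)$ at $x(u)$ gives, for $s\le u\le t$,
\begin{equation}\label{eq.chen}
R^j_{s,t}-R^j_{s,u}-R^j_{u,t}=\sum_{l=0}^{j-1}\frac1{(j-l)!}R^l_{s,u}\,[\delta x_{u,t}^{\otimes(j-l)}].
\end{equation}
Finally, define exponents $\theta_0\le\nu\le\theta_1\le\dots\le\theta_n$ by
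\[
\theta_0=\frac{\alpha\nu}{1-(1-\alpha)\nu},\qquad
\theta_1=\frac{\nu}{1-\nu+(1-\alpha)\nu^2},\qquad
\theta_j=\frac{\theta_{j-1}}{1-\nu}\quad(j\ge2).
\]
Thus $\theta_n=\nu/(1-\nu+\nu^2/2)$ for $\cR$ and $\theta_n=\nu/(1-\nu)^n$ for $\cS^n$. In both cases the critical exponent $\nu_p$ is the solution of $p\theta_n=1$.

The parameter $\eta$ in the next statement is what allows us to reach the critical exponent itself.

\begin{proposition}[Remainder estimate]\label{prop.remainder}
Let $\omega$ be continuous with finite $1/\nu$-variation, where $0<\nu<1$ and $\theta_n<1$. Let $F$ be $n+1$ times vertically differentiable and satisfy \eqref{eq.H}. Let $0<\eta\le1$ and let $[s,t]$ have size $h$ with $h^{1-\theta_n}\le\eta$. Suppose that
\[
|\nabla^{n+1}F(u,x)|\le K\eta\qquad\text{whenever } u\in[s,t]\text{ and }\|x_u-\omega_u\|\le h^\nu .
\]
Then, with $C$ depending only on $K,n,\nu,d$,
\begin{equation}\label{eq.B}
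|R^j_{s,t}(\omega)|\le C\eta^{\alpha\nu}h^{\theta_j},\qquad 0\le j\le n .
\end{equation}
\end{proposition}

\begin{proof}
Put $c=\eta^{\alpha\nu}\ge\eta$. We use induction on $j$. The hypotheses pass to subintervals, so we may assume \eqref{eq.B} at all levels $l<j$ on every subinterval of $[s,t]$.

\emph{Step 1: the scales.} For $0<z\le1$ set
\[
k_0=z^{\alpha/\theta_0},\qquad k_i=z^{1/\theta_i}\quad(i\ge1),\qquad r_i=k_i^{\theta_i-1}\quad(i\ge0).
\]
Since $\alpha/\theta_0=1/\nu-1+\alpha$ and $1/\theta_1=1/\nu-1+(1-\alpha)\nu$, we have
\begin{equation}\label{eq.scales}
z^{1/\nu}\le k_0\le\dots\le k_n\le1,\qquad r_0=z^{1-1/\nu},\qquad r_{i+1}=r_i\,k_i^\nu .
\end{equation}
Choose $z$ so that $k_j=h$. For $i\le j$ we then have $r_i\ge r_j=h^{\theta_j-1}\ge1/\eta$, so $cr_i\ge1$.

Bisect $[s,t]$ repeatedly, according to size, until the pieces have size $\tau\in(\frac12\eta z^{1/\nu},\eta z^{1/\nu}]$. We call the intervals of all generations \emph{dyadic}. Let $\lambda$ be the step approximation on the last generation, and put $\eps=\tau^\nu\le\eta^\nu z$. Note that
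\begin{equation}\label{eq.eps}
\eps^\alpha\le c\,k_0^{\theta_0},\qquad \eps\le c\,k_i^{\theta_i}\quad(i\ge1).
\end{equation}

\emph{Step 2: the remainder along $\lambda$.} We show by a second induction, on $i\le j$, that
\begin{equation}\label{eq.A}
|R^i_{u,u'}(\lambda)|\le Cc\,r_i\,k\qquad\text{for every dyadic interval $[u,u']$ of size $k$.}
\end{equation}
Suppose first that $k=\tau$. Then $\lambda_{u'}=\lambda_u+e\one_{[u',T]}$ with $e=\delta\omega_{u,u'}$, and the paths $\lambda_u+\vartheta e\one_{[u',T]}$, $0\le\vartheta\le1$, lie within $\eps$ of $\omega_{u'}$. Taylor's formula in $e$ at time $u'$ and the first line of \eqref{eq.H} give
\begin{equation}\label{eq.onestep}
|R^i_{u,u'}(\lambda)|\le C(\tau+\eta\eps^{i+1}).
\end{equation}
By \eqref{eq.scales}, $\eta\eps^{i+1}/\tau\le2\eta^\nu r_0z^i\le2cr_i$. As $cr_i\ge1$, this proves \eqref{eq.A} for $k=\tau$.

Next, for $l<i$ and any dyadic interval of size $k$,
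\begin{equation}\label{eq.min}
|R^l_{u,u'}(\lambda)|\le Cc\min(r_lk,\;k^{\theta_l}).
\end{equation}
The two terms in the minimum are equal at $k=k_l$. For $k\le k_l$, \eqref{eq.min} is \eqref{eq.A} at level $l$. For $k>k_l$, use that $\lambda$ and $\omega$ agree at $u$ and $u'$, so that $|R^l_{u,u'}(\lambda)-R^l_{u,u'}(\omega)|\le C\eps^\alpha$. This is at most $Cc\,k^{\theta_l}$ by \eqref{eq.eps}, because $l\ge1$ forces $n\ge2$ and hence $\alpha=1$. So \eqref{eq.min} follows from \eqref{eq.B} at level $l$.

Now let $[u,u']$ have size $k>\tau$, and apply \eqref{eq.chen} at each bisection inside it. This gives
\[
|R^i_{u,u'}(\lambda)|\le Cc\,k\Big(r_i+\sum_{l<i}\ \sum_{b}\min(r_lb,\,b^{\theta_l})\,b^{(i-l)\nu-1}\Big),
\]
where $b$ runs through $\tau,2\tau,\dots,k/2$. Fix $l$. The terms with $b\le k_l$ sum to at most $Cr_lk_l^{(i-l)\nu}$, which is at most $Cr_i$ by \eqref{eq.scales}. The terms with $b>k_l$ are $b^{\theta_l+(i-l)\nu-1}$. If this exponent is negative, their sum is again at most $Cr_lk_l^{(i-l)\nu}$. Otherwise it is at most $C(1+\log(1/z))\le Cr_i$, since $r_i$ is a negative power of $z$. This proves \eqref{eq.A}.

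\emph{Step 3: return to $\omega$.} By \eqref{eq.A}, $|R^j_{s,t}(\lambda)|\le Cc\,r_jh=Cc\,h^{\theta_j}$. Since $\lambda_s=\omega_s$ and $\lambda(t)=\omega(t)$,
\[
R^j_{s,t}(\omega)-R^j_{s,t}(\lambda)=\nabla^{n-j}F(t,\omega)-\nabla^{n-j}F(t,\lambda).
\]
By \eqref{eq.H} and \eqref{eq.eps} the right side is bounded by $Kc\,h^{\theta_j}$. This proves \eqref{eq.B}.
\end{proof}

\subsection{Functionals whose gradient has no horizontal regularity}

For $F\in\cL$ the path $G=\nabla F(\cdot,\omega)$ may be discontinuous. We bound its variation by testing the Lipschitz property of $F$ on suitable perturbations.

\begin{lemma}\label{lem.L}
Let $F\in\cL$ and let $\omega$ be continuous with finite $1/\nu$-variation, $\nu\le1/2$. Let $r>2/\nu$. Then $G$ has finite $r$-variation, and
\[
|R_{s,t}|\le C\,w(s,t)^{\nu r/(r-1)},\qquad\text{where}\quad w(s,t)=v(t)-v(s)+\|G\|^r_{r,[s,t]} .
\]
\end{lemma}

\begin{proof}
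Let $x$ equal $\omega$ on $[0,s]$ and be piecewise constant on $[s,t]$ with at most $N$ jumps. Suppose that $\|x_t-\omega_t\|\le\eps$, with $\eps$ in a bounded range. Each jump $\Delta x(u)$ has norm at most $2\eps$. By the mean value theorem and Lemma \ref{lem.landau}, it changes $F$ by $G(u)\cdot\Delta x(u)+O(\eps^{3/2})$. Between the jumps we use the horizontal Lipschitz bound. Hence
\begin{equation}\label{eq.step}
\Big|F(t,\omega)-F(s,\omega)-\sum_{s<u\le t}G(u)\cdot\Delta x(u)\Big|\le C\big(\eps+t-s+N\eps^{3/2}\big).
\end{equation}

Take $N$ non-overlapping intervals $[s_i,t_i]\subset(0,T]$ and unit vectors $e_i$ with $e_i\cdot\delta G_{s_i,t_i}=|\delta G_{s_i,t_i}|$. Let $\lambda$ be the step approximation on $[0,T]$ with $N$ pieces, and put $\eps=(v(T)/N)^\nu$. Apply \eqref{eq.step} on $[0,T]$ to $\lambda$ and to $\lambda-\eps\sum_ie_i\one_{[s_i,t_i)}$, and subtract. We obtain
\[
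\sum_{i=1}^N|\delta G_{s_i,t_i}|\le C\big(\eps^{-1}+N\eps^{1/2}\big)\le CN^{1-\nu/2}.
\]
Since $G$ is bounded, we may also allow $s_i=0$. So the $N$-th largest increment of $G$ along any partition is at most $CN^{-\nu/2}$, and $G$ has finite $r$-variation.

Since $R$ is bounded, we may assume that $0<w=w(s,t)\le1$. Let $S_j=\sum G(u')\cdot\delta\omega_{u,u'}$, the sum being over the division of $[s,t]$ into $2^j$ intervals $[u,u']$ of equal size. Put $S_{-1}=G(s)\cdot\delta\omega_{s,t}$. H\"older's inequality gives $|S_j-S_{j-1}|\le2^j(2^{-j}w)^{\nu+1/r}$ for $j\ge0$. Sum these bounds up to $2^j=N$, and apply \eqref{eq.step} to the step approximation with $N$ pieces. Since $\nu+1/r<3\nu/2<1$, we get
\[
|R_{s,t}|\le C\big(w+(w/N)^\nu+N(w/N)^{\nu+1/r}\big).
\]
Now take $N$ within a factor $2$ of $w^{-1/(r-1)}$, and note that $\nu r/(r-1)<1$.
\end{proof}

\subsection{Proof of the isometry formula}

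\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
We first show that
\begin{equation}\label{eq.goal}
\sum_{[s,t]\in\pi^m}|R_{s,t}|^p\to0 .
\end{equation}
By Assumption \ref{ass.osc}, $\max_{\pi^m}|R_{s,t}|\to0$. The assumption on $\omega$ remains true if we decrease $\nu$.

In case (iii) we may assume $\nu\le1/2$. Since $\nu/(1-\nu/2)>1/p$, we can choose $r>2/\nu$ with $p'=(r-1)/(\nu r)<p$. The function $w$ of Lemma \ref{lem.L} is superadditive, so $\sum_{\pi^m}|R_{s,t}|^{p'}\le Cw(0,T)$. This gives \eqref{eq.goal}.

In cases (i) and (ii) we may assume that $\nu$ is the critical exponent, so that $p\theta_n=1$. Then $p\nu\ge1-n\nu$, and hence
\begin{equation}\label{eq.room}
(n+1)\nu\ge\frac{n+1}{p+n}>\frac1p .
\end{equation}
Write $R^n_{s,t}=R^n_{s,t}(\omega)$. We have $R_{s,t}=R^n_{s,t}+O(|\delta\omega_{s,t}|^2)$ and $\sum_{\pi^m}|\delta\omega_{s,t}|^{2p}\to0$. So it suffices to prove \eqref{eq.goal} for $R^n$, and we know that $\max_{\pi^m}|R^n_{s,t}|\to0$. Proposition \ref{prop.remainder} with $\eta=1$ and the boundedness of $R^n$ show that
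\[
Z(s,t)=\frac{|R^n_{s,t}|^p}{v(t)-v(s)}
\]
is bounded. We claim that, for all but countably many $u$, $Z(s,t)\to0$ as the interval $[s,t]\ni u$ shrinks to $u$.

Fix $0<\eta\le1$. For $a\in(0,T]$ let $B_a=\nabla^{n+1}F(a,\omega)$. By left-continuity of $\nabla^{n+1}F$ and continuity of $\omega$, there is $\rho_a\in(0,a)$ such that
\[
|\nabla^{n+1}F(u,x)-B_a|\le\eta\qquad\text{if } u\in J_a=(a-\rho_a,a)\text{ and }\|x_u-\omega_u\|\le\rho_a .
\]
The functional $F(u,x)-\frac1{(n+1)!}B_a[x(u)^{\otimes(n+1)}]$ satisfies \eqref{eq.H} with a constant $K\ge1$ independent of $a$ and $\eta$. So Proposition \ref{prop.remainder} applies to it on all sufficiently small subintervals of $J_a$. Its remainder differs from $R^n_{s,t}$ by $O(h^{(n+1)\nu})$, which is $o(h^{1/p})$ by \eqref{eq.room}. Therefore $\limsup Z(s,t)\le C\eta^{p\alpha\nu}$ at every point $u$ of $\bigcup_aJ_a$. If $a<a'$ both lie outside this union, then $J_a$ and $J_{a'}$ are disjoint. Hence the complement of the union is countable. Letting $\eta\to0$ along a sequence proves the claim.

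Set $Z_m(u)=Z(s,t)$ for $u\in[s,t)$, $[s,t]\in\pi^m$. If $t-s\ge\beta>0$, then $Z_m(u)\le\beta^{-1}\max_{\pi^m}|R^n|^p$. Together with the claim, this shows that $Z_m\to0$ outside a countable set. The measure $dv$ has no atoms, so $\sum_{\pi^m}|R^n_{s,t}|^p=\int_0^T Z_m\,dv\to0$ by dominated convergence. This proves \eqref{eq.goal}.

By \eqref{eq.goal} and Minkowski's inequality, we may replace the increments of $F(\cdot,\omega)$ by $G(s)\cdot\delta\omega_{s,t}$ when computing its $p$-th variation. For $d=1$, the measures which give mass $|\delta\omega_{s,t}|^p$ to $s$, for $[s,t]\in\pi^m$, converge weakly to the atomless measure $d[\omega]^p_\pi$. By Lemma \ref{lem.L}, $G$ is bounded and has at most countably many discontinuities. Hence $[F(\cdot,\omega)]^p_\pi(t)=\int_0^t|G|^pd[\omega]^p_\pi$. For $p=2$ and any $d$, the same argument and polarization show that the outer terms of \eqref{eq.iso} are equal.

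It remains to show that the path $A$ in \eqref{eq.ito} has zero quadratic variation along $\pi$. It is continuous with finite variation, so it suffices to show that $\max_{\pi^m}|\delta A_{s,t}|\to0$. By compactness, we need only check that $A(s)=A(t)$ whenever $s<t$ and $[s,t]$ is a limit of intervals of $\pi^m$ along a subsequence. On such an interval $\omega$ is constant by Assumption \ref{ass.osc}, and hence so is $[\omega]_\pi$. Thus
\[
A(t)-A(s)=\int_s^t\cD F(u,\omega_s)\,du=F(t,\omega)-F(s,\omega),
\]
which vanishes by Assumption \ref{ass.osc}.
\end{proof}

\begin{remark}
For $\alpha=\eta=1$, the proof of Proposition \ref{prop.remainder} uses $\nabla^{n+1}F$ only in \eqref{eq.onestep}, which also follows from the Lipschitz property of $\nabla^nF$. So if $n\ge2$ and $\nu>\nu_p(\cS^n)$, the condition $F\in\Cb^{1,n+1}$ in (ii) may be weakened to $F\in\Cb^{1,n}$: decrease $\nu$ until $1/p<\theta_n<1$ and argue as in case (iii). In particular, for the functionals of \cite{GL}, formula \eqref{eq.iso} holds for all $\nu>2-\sqrt3$.
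\end{remark}

\subsection{Partitions of hitting times and dyadic partitions}

For some partitions, the existence of the quadratic variation already supplies the regularity needed in Theorem \ref{thm.main}. The \emph{Lebesgue partition} of $\omega$ at level $m$ is given by $t_0=0$ and $t_{i+1}=\inf\{t>t_i:|\delta\omega_{t_i,t}|\ge2^{-m}\}\wedge T$. Its mesh tends to $0$ if the quadratic variation along these partitions is strictly increasing \cite[Section 2.2]{AC17}.

\begin{corollary}\label{cor.partitions}
Let $F\in\cL$ and $\omega\in Q_\pi$. Then \eqref{eq.iso} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\pi$ is the sequence of Lebesgue partitions of $\omega$, and Assumption \ref{ass.osc} holds;
\item[(b)] $\pi^m=\{iT2^{-m}:0\le i\le 2^m\}$, and $\omega$ is $\beta$-H\"older for some $\beta>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm.main}(iii), it suffices to show that $\omega$ has finite $q$-variation for every $q>2$. Both arguments are standard.

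(a) The sums $\sum_{\pi^m}|\delta\omega_{s,t}|^2$ are bounded, so $\pi^m$ has at most $C4^m$ points. If $|\delta\omega_{s,t}|>2^{1-m}$, then $(s,t)$ contains one of them. Hence any partition has at most $C4^m$ increments larger than $2^{1-m}$, and $\sum_m4^m2^{-mq}<\infty$.

(b) An interval with dyadic endpoints is a union of non-overlapping intervals of the $\pi^m$, $m\ge0$, with at most two for each $m$. Minkowski's inequality gives
\[
\|\omega\|_{q,[0,T]}\le2\sum_{m\ge0}\Big(\sum_{\pi^m}|\delta\omega_{s,t}|^q\Big)^{1/q}\le C\sum_{m\ge0}2^{-m\beta(q-2)/q}<\infty .\qedhere
\]
\end{proof}

\section{Failure of the isometry below the critical exponent}\label{sec.sharp}

In this section $d=1$; examples in higher dimension follow by using one coordinate.

\begin{theorem}[Optimality]\label{thm.sharp}
Let $p\ge2$, let $\mathcal C$ be one of the classes $\cR$, $\cS^n$, $\cL$, and let $0<\nu<\nu_p(\mathcal C)$. There exist $F\in\mathcal C$ with $\cD F=0$, a $\nu$-H\"older path $\omega$ and nested partitions $\pi^m$ with $|\pi^m|\to0$, such that
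\[
[\omega]^p_\pi\equiv0\qquad\text{and}\qquad\sum_{[s,t]\in\pi^m}|F(t,\omega)-F(s,\omega)|^p\to\infty .
\]
For the class $\{F\in\Cb^{1,2}:\nabla F\in\Cb^{1,1}\}$, with no Lipschitz condition, the same is true for every $\nu<1$.
\end{theorem}

For $p=2$, \eqref{eq.ito} shows that the F\"ollmer integral has infinite quadratic variation in these examples, although the right side of \eqref{eq.iso} is zero.

The idea is to regard $F(t,x)$ as a function of the current value $y=x(t)$, selected by the past. This function can be modified away from $x(t)$ without creating any horizontal derivative. Small oscillations of the path near $0$ allow us to add to it, piece by piece, a function $f$ that vanishes at $0$. Oscillations near a second point $a$ then subtract $f(\cdot-a)$. When the path returns to $0$, the value of $F$ has changed by $-f(-a)$. The main difficulty is to repeat this loop many times while keeping $F$ Lipschitz.

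\subsection{Building blocks}

Fix $\nu\in(0,1)$ and $n\ge1$. Let $0<\eps<1$, let $1\le N\le1/\eps$, and let $L\ge1$ be an integer. Put
\[
\tau=\eps^{1/\nu},\qquad H=N^{n+1}+\frac{N^n}{L\eps}\le\frac{2N^n}\eps .
\]
Constants, including those implicit in $\asymp$, depend only on $n$ and $\nu$. It is convenient to let time run through $[0,\infty)$.

Call a functional $\Psi$ \emph{frozen} if $\Psi(t',x_t)=\Psi(t,x_t)$ for all $t\le t'$. Then $\cD\Psi=0$. A frozen Lipschitz functional is Lipschitz for $d_\infty$. A \emph{profile} is a smooth function $f:\R\to\R$ with $\|f^{(i)}\|\le C_iN^i$ for all $i\ge0$.

\begin{definition}[Blocks]
A \emph{block} of duration $\kappa$ is a pair $(\bar x,\Psi)$ with the following properties. The path $\bar x$ is continuous and piecewise affine on $[0,\kappa]$, vanishes at $0$ and $\kappa$, and has $\nu$-H\"older constant at most $C$. The functional $\Psi\in\Cb^{1,n+1}$ is frozen, $\Psi(0,\cdot)=0$, and
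\begin{equation}\label{eq.block}
\begin{gathered}
|\nabla^i\Psi|\le CN^i\quad\text{and}\quad\nabla^i\Psi\text{ is }(CN^i/\eps)\text{-Lipschitz},\qquad 0\le i\le n,\\
|\nabla^{n+1}\Psi|\le CH .
\end{gathered}
\end{equation}
The block is \emph{regular} if $\nabla\Psi,\dots,\nabla^n\Psi$ are frozen as well. It \emph{deposits} $f$ if, for some $\rho\asymp\eps$,
\[
\Psi(t,x)=f(x(t))\qquad\text{whenever }t\ge\kappa\text{ and }|x-\bar x|\le3\rho\text{ on }[0,\kappa).
\]
Here $f$ may be multiplied by a factor depending on $x|_{[0,\kappa)}$.
\end{definition}

The delayed functional $\Psi^{[u]}$ is defined by $\Psi^{[u]}(t,x)=\Psi(t-u,x(u+\cdot))$ for $t>u$, and by $0$ for $t\le u$. It belongs to $\Cb^{1,n+1}$ and satisfies \eqref{eq.block}. Since $\nabla^i\Psi(0,\cdot)=0$, the functional $\nabla^i\Psi^{[u]}$ is frozen whenever $\nabla^i\Psi$ is.

\begin{lemma}[Oscillation]\label{lem.zigzag}
There is a regular block of duration $2L\tau$ which deposits the profile $f(y)=\sin^n(Ny)$.
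\end{lemma}

\begin{proof}
Let $\bar x(u)=7\eps\operatorname{dist}(u/\tau,2\mathbb Z)$. Its H\"older constant is at most $7$. Fix a smooth function $\chi$ equal to $1$ on $[-3,3]$ and to $0$ outside $(-4,4)$, and put $\tilde f(y)=f(y)\chi(y/\eps)$. Since $f$ vanishes to order $n$ at $0$ and $N\eps\le1$, we have $\|\tilde f^{(i)}\|\le C(N\eps)^n\eps^{-i}$ for $i\le n+1$. This is at most $CN^i$ when $i\le n$.

For $0\le j<2L$ let $\psi_j=(f-\tilde f)/L$ if $j$ is even, and $\psi_j=\tilde f/L$ if $j$ is odd. Then $\psi_j$ vanishes within distance $3\eps$ of $\bar x(j\tau)$. Let $w_j(x)$ be the projection on $[0,1]$ of $3-\eps^{-1}\max_{l\le j}|x(l\tau)-\bar x(l\tau)|$, and define
\[
\Psi(t,x)=\sum_{0\le j<2L,\ j\tau<t}w_j(x)\,\psi_j(x(t)).
\]
Vertical derivatives act only on the $\psi_j$, and they are left-continuous. The function $w_j(x)\psi_j$ vanishes near $x(j\tau)$, so $\Psi$ and all its vertical derivatives are frozen. If $|x-\bar x|\le2\eps$ on $[0,2L\tau)$, then all $w_j(x)=1$, so the block deposits $\sum_j\psi_j=f$.

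Since $1\ge w_0\ge w_1\ge\dots\ge0$, the function $\sum_{j\tau<t}w_j(x)\psi_j$ is a convex combination of partial sums of $\sum_j\psi_j$. These have the form $(l/L)f$ or $(l/L)f-\tilde f/L$ with $0\le l\le L$. Its $i$-th derivative is therefore bounded by $CN^i$ for $i\le n$ and by $CH$ for $i=n+1$. The Lipschitz bounds follow from these bounds, because each $w_j$ is $1/\eps$-Lipschitz and $\sum_j\|\psi_j^{(i)}\|\le CN^i$ for $i\le n$.
\end{proof}

\begin{lemma}[Translation]\label{lem.shift}
Suppose that a regular block of duration $\kappa$ deposits a profile $f$. Put $a=\kappa^\nu$ and $\mu=Na$. Then $f_1=(f-f(\cdot-a))/\mu$ is a profile, and some regular block of duration $4\kappa$ deposits $\mu f_1$.
\end{lemma}

\begin{proof}
The first claim follows from the mean value theorem. The new path has four parts, each of duration $\kappa$. It follows $\bar x$, moves linearly to $a$, follows $a+\bar x$, and returns linearly to $0$. The new functional is $\Psi(t,x)-\Psi^{[2\kappa]}(t,x-a)$.
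\end{proof}

If we simply added delayed copies of a block, their Lipschitz constants would add up. The next lemma avoids this by a feedback rule, which also switches off all later copies once the path has strayed from $\bar x$.

\begin{lemma}[Iteration]\label{lem.iterate}
Let $f$ be a profile and $0<\mu\le1$. Suppose that a block $(\bar x,\Psi)$ of duration $\kappa$ deposits $g(x)f$, where $g$ is a $(C\mu/\eps)$-Lipschitz function of $x|_{[0,\kappa)}$ with values in $[\mu,1]$. Put $M=\lceil2/\mu\rceil$ and $h=M\kappa$, and extend $\bar x$ periodically.

For every integer $J\ge1$ there is a block $(\bar x,\Phi)$ of duration $Jh$, with constants independent of $J$, such that
\begin{equation}\label{eq.swing}
|\Phi(lh,\bar x)-\Phi((l-1)h,\bar x)|\ge|f(0)|/2,\qquad 1\le l\le J .
\end{equation}
It is regular if $(\bar x,\Psi)$ is, and it deposits $P(x)f$ for some function $P$ of $x|_{[0,Jh)}$. If $J=1$ and $g$ is constant, then $P$ can be taken to be a constant in $[1/2,1]$.
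\end{lemma}

\begin{proof}
For $0\le k<JM$ put $s_k=(-1)^{\lfloor k/M\rfloor}$ and $g_k=g(x(k\kappa+\cdot))$. Let $D_k=\sup_{u<k\kappa}|x(u)-\bar x(u)|$, with $D_0=0$, and let $\gamma_k$ be the projection of $3-2D_k/\rho$ on $[-1,1]$. Starting from $P_0=0$, define
\[
\xi_k=s_k(\gamma_k-s_kP_k)_+,\qquad P_{k+1}=P_k+g_k\xi_k,\qquad
\Phi=\sum_{k<JM}\xi_k\Psi^{[k\kappa]}.
\]
The value $P_{k+1}$ lies between $P_k$ and $s_k\gamma_k$. Hence $|P_k|\le1$ and $|\xi_k|\le2$, and $\xi_k=0$ when $D_k\ge2\rho$. Each $\xi_k$ is a continuous function of $x|_{[0,k\kappa)}$. So $\Phi\in\Cb^{1,n+1}$ with $\nabla^i\Phi=\sum_k\xi_k\nabla^i\Psi^{[k\kappa]}$, and $\nabla^i\Phi$ is frozen whenever $\nabla^i\Psi$ is.

\emph{Step 1: $P_k$ and $\xi_k$ are $C/\eps$-Lipschitz, uniformly in $k$.} Mark with a prime the quantities attached to a second path $x'$. For a suitable $C$ and $\beta=C\|x-x'\|/\eps$, we have $|\gamma_k-\gamma'_k|\le\beta$ and $g_k\le(1+\beta)g'_k$, and likewise with $x$ and $x'$ exchanged. We show by induction that $|P_k-P'_k|\le3\beta$.

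In the induction step we may assume $s_k=1$, by changing signs. The map $P\mapsto P+g_k(\gamma_k-P)_+$ is nondecreasing because $g_k\le1$. With $b=\gamma'_k-P'_k\le2$ we have $(1+\beta)(b-2\beta)\le b$, and so
\[
P_{k+1}\le P'_k+3\beta+(1+\beta)g'_k\,(b-2\beta)_+\le P'_k+3\beta+g'_k\,b_+=P'_{k+1}+3\beta .
\]
Exchanging $x$ and $x'$ completes the induction. It follows that $|\xi_k-\xi'_k|\le4\beta$.

\emph{Step 2: the bounds \eqref{eq.block}.} Fix $t$ and two paths with $\|x-x'\|\le\rho/2$. Let $k$ be the first index such that $k=JM-1$, or $t\le(k+1)\kappa$, or $|x-\bar x|>5\rho/2$ somewhere on $[k\kappa,(k+1)\kappa)$. Both paths stay within $3\rho$ of $\bar x$ on $[0,k\kappa)$, so each copy with index $j<k$ has deposited $g_jf$. For $j>k$, either $t\le j\kappa$ or $D_j\ge2\rho$ for both paths, so these copies contribute nothing. Therefore
\[
\nabla^i\Phi(t,x)=P_k\,f^{(i)}(x(t))+\xi_k\,\nabla^i\Psi^{[k\kappa]}(t,x),
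\]
and the same formula, with the same $k$, holds for $x'$. Together with Step 1, this gives the supremum bounds in \eqref{eq.block}, and the Lipschitz bounds for $\|x-x'\|\le\rho/2$. For more distant paths the Lipschitz bounds follow from the supremum bounds.

\emph{Step 3: the values near $\bar x$.} Suppose that $|x-\bar x|\le\rho$ on $[0,Jh)$. Then $\Phi(k\kappa,x)=P_kf(x(k\kappa))$ for $k\le JM$, and $\Phi(t,x)=P_{JM}f(x(t))$ for $t\ge Jh$. Moreover all $\gamma_k=1$, so $s_k-P_{k+1}=(1-g_k)(s_k-P_k)$. Hence
\[
|P_{lM}-(-1)^{l-1}|\le2(1-\mu)^M\le2e^{-2}<1/2,\qquad1\le l\le J,
\]
which gives \eqref{eq.swing}. If $g$ is constant, then $P_M=1-(1-g)^M\in[1/2,1]$.
\end{proof}

\subsection{Construction of the counterexamples}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.sharp}}]
In each case, and for all small $\eps$, we first construct a block $(\bar x,\Phi)$ which satisfies \eqref{eq.swing} with $|f(0)|\ge1/2$ and arbitrary $J$. We also choose an amplitude $\sigma$.

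\emph{The class $\cR$.} Take $n=1$, $N=\eps^{-1/2}$, $L=\lceil N\rceil$ and $\sigma=\eps$. Then $H\le2/\eps$. Apply Lemmas \ref{lem.zigzag}, \ref{lem.shift} and \ref{lem.iterate} in turn. The first block has duration $\kappa\asymp\eps^{1/\nu-1/2}$, so $\mu=N\kappa^\nu\asymp\eps^{(1-\nu)/2}$. The final profile takes the value $\sin(\mu)/\mu$ at $0$, and
\[
h\asymp\kappa/\mu\asymp\eps^{1/\nu-1+\nu/2}.
\]

\emph{The class $\cS^n$.} Take $N=L=1$ and $\sigma=\eps$. Then $H\le2/\eps$. Start from Lemma \ref{lem.zigzag}, and apply Lemma \ref{lem.shift} followed by Lemma \ref{lem.iterate}, $n$ times in all. In the first $n-1$ rounds take $J=1$ and divide the functional by the constant $P$. Each round turns a duration $\kappa$ into $h\asymp\kappa^{1-\nu}$, and replaces the profile by its difference quotient with step $\kappa^\nu$. So the value of the final profile at $0$ tends to $(\sin^n)^{(n)}(0)=n!$ as $\eps\to0$, and in the last round
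\[
h\asymp\eps^{(1-\nu)^n/\nu}.
\]

\emph{The class $\cL$.} Take $n,N,L,\sigma$ as for $\cR$, and put
\[
\bar x(u)=5\eps\operatorname{dist}(u/\tau,2\mathbb Z),\qquad\Psi(t,x)=\sin\big(N(x(t\wedge\tau)-x(0))\big).
\]
The vertical derivatives of $\Psi$ vanish for $t\notin(0,\tau]$ and are left-continuous. This is a block of duration $2\tau$, although not a regular one. Let $g(x)=\sin(Nb)$, where $b$ is the projection of $x(\tau)-x(0)$ on $[\eps,9\eps]$. The block deposits $g(x)f$ with $f\equiv1$ and $3\rho=2\eps$. Lemma \ref{lem.iterate} applies with $\mu=\sin(N\eps)$ and gives
\[
h\asymp\eps^{1/\nu-1/2}.
\]

\emph{No Lipschitz condition.} Take $n=N=1$, $L=\lceil1/\eps\rceil$ and $\sigma=1$. Then $H\le2$. Proceeding as for $\cR$, we get $\kappa\asymp\eps^{1/\nu-1}$ and $h\asymp\kappa^{1-\nu}$.

In all cases the functional $\sigma\Phi$ and its first $n+1$ vertical derivatives are bounded uniformly in $\eps$ and $J$. When $\sigma=\eps$, the Lipschitz constants of $\sigma\Phi,\dots,\sigma\nabla^n\Phi$ are uniformly bounded too. In the first three cases, the condition $\nu<\nu_p(\mathcal C)$ says exactly that the exponent of $\eps$ in $h$ exceeds $p$. Thus in all four cases
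\begin{equation}\label{eq.blow}
h\to0\quad\text{and}\quad\sigma^p/h\to\infty\qquad\text{as }\eps\to0 .
\end{equation}

We now assemble these blocks. Let $T_m=T(1-2^{1-m})$ and $I_m=[T_m,T_{m+1}]$ for $m\ge1$. By \eqref{eq.blow} we can choose $\eps_m$ so small that $J_m=\lfloor|I_m|/h_m\rfloor$ satisfies
\[
J_m\,(2^{-m}\sigma_m/4)^p\ge m .
\]
Let $(\bar x_m,\Phi_m)$ be the corresponding block, and set
\[
F=\sum_{m\ge1}2^{-m}\sigma_m\Phi_m^{[T_m]}.
\]
The series converges uniformly together with its first $n+1$ vertical derivatives. So $F$ is frozen and belongs to $\Cb^{1,n+1}$. The functionals $\nabla^iF$, $i\le n$, are frozen if the blocks are regular, and Lipschitz if $\sigma_m=\eps_m$. Hence $F$ lies in the required class.

Let $\omega(t)=\bar x_m(t-T_m)$ on $[T_m,T_m+J_mh_m]$, and $\omega=0$ elsewhere. The pieces vanish at their endpoints and have uniformly bounded H\"older constants, so $\omega$ is $\nu$-H\"older.

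Define the partitions inductively. In $[T_m,T]$, the points of $\pi^m$ are $T$ and $T_m+lh_m$ for $0\le l\le J_m$. On $[0,T_m]$ the path $\omega$ is Lipschitz. There we refine $\pi^{m-1}$ until both the mesh and the sum $\sum|\delta\omega_{s,t}|^p$ are at most $1/m$. These partitions are nested and their mesh tends to $0$. Since $\omega$ vanishes at all points of $\pi^m$ in $[T_m,T]$, we have $[\omega]^p_\pi\equiv0$.

Finally, consider $F(\cdot,\omega)$ at the points $T_m+lh_m$. The terms of the series with index greater than $m$ vanish there. Each term with smaller index is by then a fixed function of the current value of $\omega$, which is $0$, so it does not depend on $l$. By \eqref{eq.swing},
\[
\sum_{[s,t]\in\pi^m}|F(t,\omega)-F(s,\omega)|^p\ge J_m\,(2^{-m}\sigma_m/4)^p\ge m .\qedhere
\]
\end{proof}

\begin{remark}[Optimality of the remainder exponent]
For $\cR$ and $\cS^n$ the blocks above exist for every $\nu\in(0,1)$, with $\eps\asymp h^{\theta_n}$. Assemble them with $J_m=1$ and with $\eps_m$ decreasing fast enough. On $[s,t]=[T_m,T_m+h_m]$ we then have $\delta\omega_{s,t}=0$ and $|R_{s,t}|=|R^n_{s,t}|\ge2^{-m}h_m^{\theta_n}/C$. So the exponent $\theta_n$ in Proposition \ref{prop.remainder} cannot be increased. In particular, for the class of \cite[Lemma 2.2]{AC17} and $\nu\le1/2$, the best remainder exponent is $\nu/(1-\nu+\nu^2/2)$. It lies strictly between $\nu+\nu^2$ and the exponent $2\nu$ discussed after Theorem 2.1 of \cite{CP}.
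\end{remark}

\end{document}
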